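\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\Em}{E_{\min}}

\begin{document}

\title[A power-law Efimov effect]{A power-law Efimov effect for three particles on the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three quantum particles on $\Z^3$ with nearest-neighbour hopping, arbitrary finite masses and summable attractive pair potentials. Let $N(K,z)$ be the number of eigenvalues below $z$ at total quasi-momentum $K$, and let $\tau(K)$ be the bottom of the essential spectrum.

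We show that the Efimov effect on the lattice can obey a power law instead of the logarithmic law, even for on-site forces. Suppose that one mass is the sum of the other two, that $r\ge1$ components of $K$ equal $\pi$, and that two pairs are resonant. Then
$$N(K,\tau(K)-s)\sim \cU\,s^{-r/4},\qquad s\to+0,\quad \cU>0,$$
under a condition on the two-particle spectra which we verify for pair potentials of any shape when the two lighter particles do not interact.

At the corner $\bpi=(\pi,\pi,\pi)$ of the Brillouin zone we compute $\cU$. Near the corner the total number of eigenvalues below $\tau(K)$ is finite and grows like $|K-\bpi|^{-1}$. At the corner a single resonant pair can produce infinitely many eigenvalues.

For potentials of finite range we also prove that the exponents $r/4$ cannot be exceeded, and that no power law occurs for any other masses or quasi-momenta.
\end{abstract}

\maketitle

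\section{Introduction}

This paper concerns three particles of masses $m_1,m_2,m_3$ which hop between neighbouring sites of $\Z^3$ and attract each other through short-range pair potentials.

Our aim is to find how fast the number of their bound states can grow near the continuous spectrum, for all masses and all values of the total quasi-momentum $K$. We write $H(K)$ for the Hamiltonian at quasi-momentum $K$, $\tau(K)$ for the bottom of its essential spectrum, and $N(K,z)$ for the number of its eigenvalues below $z\le\tau(K)$.

For particles in $\R^3$, Efimov \cite{Efi} predicted and Yafaev \cite{Yaf74} proved that zero-energy resonances in two of the three pairs produce infinitely many three-particle bound states, although no pair is bound. One resonance is not enough \cite{Yaf75}. Sobolev \cite{Sob} (see also \cite{Tam}) found that the number of eigenvalues below $-s$ behaves like $\cU|\log s|$, where $\cU$ is determined by the masses. The planar counterpart, the super Efimov effect \cite{NMS,Gri}, has the slower rate $\log|\log s|$.

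The lattice problem is reviewed in \cite{Mat}. For on-site forces the Efimov effect at $K=0$ was proved by Lakaev \cite{Lak93}; for further models and for the logarithmic law see \cite{LM,ALM,ADL}. Our starting point is the work of Albeverio, Lakaev and Xalxo'jaev \cite{ALK} on three bosons with a short-range potential that is resonant at zero pair momentum. They obtained
$$N(0,-s)\sim\frac{\lambda_0}{2\pi}|\log s|,\qquad N(K,0)\sim\frac{\lambda_0}{\pi}\bigl|\log|K|\bigr|,$$
where $\lambda_0$ is Efimov's constant. Recently Lakaev \cite{Lak26} found a logarithmic law at the edge of an internal spectral gap.

To our knowledge, no three-particle system with finite masses and finite-range forces was known to have more than logarithmically many eigenvalues. (With two infinitely heavy particles the eigenvalues are labelled by their conserved separation \cite{Heavy}, which is a different situation.)

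The lattice has a kinematic feature that changes the answer. Let $m_3=m_1+m_2$ and $K=\bpi=(\pi,\pi,\pi)$. The kinetic energy is then smallest when the two light particles are at the bottom of their bands and the heavy one is at the top of its band. The effective masses $m_1,m_2,-m_3$ add up to zero. Giving all three particles a common small velocity therefore preserves $K$, and it costs energy only in the fourth order.

We prove the following.

(i) For all masses and all $K$ we find the leading asymptotics of $N(K,\tau(K)-s)$, provided that the two-particle branches of the spectrum stay above the bottom of the three-particle band in the sense of Hypothesis \ref{hyp2}. If one mass is the sum of the other two, $r\ge1$ components of $K$ equal $\pi$, and two pairs are resonant, then
$$N(K,\tau(K)-s)\sim\cU s^{-r/4},\qquad \cU>0.$$
Each of the exponents $1/4$, $1/2$, $3/4$ occurs, already for on-site forces. Thus the binding energies decrease like $n^{-4/r}$ and not exponentially.

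(ii) For a system of this kind tuned at $\bpi$, the number $N(K,\tau(K))$ is finite in a punctured neighbourhood of $\bpi$ and has an explicit asymptotics of order $|K-\bpi|^{-1}$.

(iii) At $K=\bpi$ there can be infinitely many eigenvalues when only one pair is resonant.

(iv) For every potential of finite range, with no spectral assumption, $N(K,\tau(K)-s)$ is $O(s^{-r/4}|\log s|^3)$ for the masses and quasi-momenta in (i). It is $O(|\log s|^4)$ for all other masses and quasi-momenta.

Statements (i) and (iii) contrast with the theorems of Sobolev and Yafaev in $\R^3$. Unlike Sobolev's coefficient, our $\cU$ depends on the potentials.

We use the symmetrized Faddeev operator of \cite{Yaf74,Sob,ALK}. In the logarithmic case its singular part is a convolution in the logarithm of the momentum, and there our argument is a variant of Sobolev's. In the new cases it is a semiclassical operator in $r$ variables, with Planck constant $s^{1/4}$. For $r=3$ its symbol gives the equation for a particle bound to two centres, which is familiar from the Born--Oppenheimer picture of the Efimov effect \cite{FRS}; see also \cite{KS}.

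The paper is arranged as follows. Section 2 defines the operators. Section 3 describes the minima of the kinetic energy, and Section 4 introduces resonances. The main results are stated in Section 5. Section 6 treats the two-particle operators, and Section 7 contains the Birman--Schwinger principle and a Weyl law. The theorems are proved in Section 8.

We use the following notation. The torus $\T^3$ is identified with $(-\pi,\pi]^3$, and $p^l$ is the $l$-th component of $p$. The triple $(\alpha,\beta,\gamma)$ is a permutation of $(1,2,3)$, and the \emph{pair} $\alpha$ consists of the particles $\beta$ and $\gamma$. The letter $C$ denotes positive constants independent of the momenta and of the spectral parameter. For a self-adjoint operator $A$, the dimension of its spectral subspace for $(\vartheta,\infty)$ is $n(\vartheta,A)$. If $\|\cdot\|_2$ is the Hilbert--Schmidt norm, then Weyl's inequality gives
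\begin{equation}\label{weyl}
n(\vartheta+\epsilon,A+B)\le n(\vartheta,A)+\epsilon^{-2}\|B\|_2^2,\qquad\epsilon>0.
\end{equation}

\section{The three-particle Hamiltonian and its fiber operators}

Let $(\hat\varepsilon\psi)(x)=\frac12\sum_{|e|=1}(\psi(x)-\psi(x+e))$ on $\ell^2(\Z^3)$. The symbol of this operator is $\varepsilon(p)=\sum_l(1-\cos p^l)$. The Hamiltonian on $\ell^2((\Z^3)^3)$ is
$$\widehat H=\sum_{j=1}^3\frac{\hat\varepsilon_j}{m_j}-v_1(x_2-x_3)-v_2(x_3-x_1)-v_3(x_1-x_2),$$
where $\hat\varepsilon_j$ acts in $x_j$. The following is assumed throughout.

\begin{hypothesis}\label{hyp1}
The masses are positive and finite. The functions $v_\alpha$ are nonnegative and summable on $\Z^3$.
\end{hypothesis}

After Fourier transformation, $\widehat H$ is the direct integral over $K\in\T^3$ of the operators
$$H(K)=H_0-V_1-V_2-V_3$$
on $L^2(\F_K)$, where $\F_K=\{P=(p_1,p_2,p_3):p_1+p_2+p_3=K\}$. Any two of the $p_j$ serve as coordinates on $\F_K$. The operator $H_0$ is multiplication by $E(P)=\sum_j\varepsilon(p_j)/m_j$, and we put $\Em=\Em(K)=\min_{\F_K}E$.

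For $c\in[0,\infty)^3$ let $\varepsilon_c(q)=\sum_lc^l(1-\cos q^l)$. If $p_\alpha=p$ is fixed, addition of cosines gives
\begin{equation}\label{split}
E(P)=E_\alpha(p)+\varepsilon_{c_\alpha(p)}(q_\alpha(P)),
\end{equation}
where
\begin{equation}\label{calpha}
c_\alpha^l(p)=\Bigl|\frac1{m_\beta}+\frac{e^{i(K^l-p^l)}}{m_\gamma}\Bigr|,\qquad
E_\alpha(p)=\frac{\varepsilon(p)}{m_\alpha}+\sum_l\Bigl(\frac1{m_\beta}+\frac1{m_\gamma}-c_\alpha^l(p)\Bigr).
\end{equation}
Here, with $(\alpha,\beta,\gamma)$ in cyclic order, $q_\alpha(P)$ is $p_\beta$ minus a value of $p_\beta$ that minimizes $E$ at the given $p$. This value is unique and smooth in $p$ wherever all $c^l_\alpha(p)$ are positive.

Define $f_\alpha(P)\in\ell^2(\Z^3)$ and $J_\alpha:L^2(\F_K)\to L^2(\T^3;\ell^2(\Z^3))$ by
$$f_\alpha(P)(x)=v_\alpha(x)^{1/2}e^{ix\cdot q_\alpha(P)},\qquad
(J_\alpha\Psi)(p_\alpha)=(2\pi)^{-3/2}\int_{\T^3}f_\alpha(P)\Psi(P)\,dp_\beta.$$
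Then $V_\alpha=J_\alpha^*J_\alpha$.

Translations of the particle $\alpha$ commute with $H_0-V_\alpha$. As the translation tends to infinity, translated vectors tend weakly to zero, and their images under $V_\beta$ and $V_\gamma$ tend to zero in norm. By Weyl's criterion,
\begin{equation}\label{hvz}
\tau(K)\le\inf\sigma(H_0-V_\alpha)\le\Em.
\end{equation}

\section{The bottom of the three-particle band}

\begin{definition}
If one of the masses is the sum of the other two, $r=r(K)$ is the number of components of $K$ equal to $\pi$. For all other masses $r=0$.
\end{definition}

When $r\ge1$ we label the particles and the axes so that $m_3=m_1+m_2$ and $K^1=\dots=K^r=\pi$, and we put
$$(\mu_1,\mu_2,\mu_3)=(m_1,m_2,-m_3),\qquad a_{\alpha\beta}=\frac{m_\alpha m_\beta}{2m_\gamma},\qquad
\Phi(\eta)=\frac{m_1m_2m_3}{8}\sum_{l\le r}\eta_l^4.$$
Near a minimum point $P^0=(p_1^0,p_2^0,p_3^0)$ of $E$ we use the coordinates
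\begin{equation}\label{coord}
p_\alpha=p_\alpha^0+(\mu_\alpha\eta,\zeta),\qquad p_\beta=p_\beta^0+(\mu_\beta\eta',\zeta'),
\end{equation}
with $\eta,\eta'\in\R^r$ and $\zeta,\zeta'\in\R^{3-r}$. The components of $\zeta,\zeta'$ are indexed by $l>r$. For $r=0$ all terms containing $\eta,\eta'$ are absent. We write $\bar c_\alpha=c_\alpha(p_\alpha^0)$.

\begin{lemma}\label{band}
The function $E$ has finitely many minimum points. At each of them all $\bar c_\alpha^{\,l}$ are positive, and $p_\alpha^0$ determines $P^0$. As $P\to P^0$,
\begin{align}
E(P)-\Em&=\bigl(a_{\alpha\beta}|\eta-\eta'|^2+\Phi(\eta)+Q_{\alpha\beta}(\zeta,\zeta')\bigr)(1+o(1)),\label{Eexp}\\
E_\alpha(p_\alpha)-\Em&=\bigl(\Phi(\eta)+Q_\alpha(\zeta)\bigr)(1+o(1)).\label{Eaexp}
\end{align}
Here the form
$$Q_{\alpha\beta}(\zeta,\zeta')=\sum_{l>r}\Bigl(\frac{\bar c_\beta^{\,l}}2\zeta_l^2+\frac{\bar c_\alpha^{\,l}}2\zeta_l'^2+\frac{\cos (p_\gamma^0)^l}{m_\gamma}\zeta_l\zeta_l'\Bigr)$$
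is positive definite, and $Q_\alpha(\zeta)=\min_{\zeta'}Q_{\alpha\beta}(\zeta,\zeta')$. For $l\le r$ the $l$-th components of $p^0_1,p^0_2,p^0_3$ are $0,0,\pi$, and
\begin{equation}\label{cexp}
c_\alpha^l(p_\alpha)=\frac{m_\alpha}{m_\beta m_\gamma}+\frac{\mu_\alpha}2\eta_l^2+O(\eta_l^4).
\end{equation}
\end{lemma}

\begin{proof}
The function $E$ is a sum over the three axes. So we consider one axis, that is, the function $e=\sum_j(1-\cos k_j)/m_j$ of three angles with a prescribed sum. At a critical point the numbers $m_j^{-1}\sin k_j$ have a common value $b$.

Suppose that the Hessian at a minimum has a null vector $\xi\neq0$, $\sum\xi_j=0$. The third derivative of $e$ along $\xi$ must vanish, and it equals
$$-b\sum\xi_j^3=-3b\,\xi_1\xi_2\xi_3.$$
If, say, $\xi=(1,-1,0)$, then along this direction $e$ has the form $A_0+A_1\cos t+A_2\sin t$, and hence is constant. The whole circle then consists of minima. This is impossible, because $m_1^{-1}\sin k_1$ varies on it while $m_3^{-1}\sin k_3$ does not.

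Therefore $b=0$, and each $k_j$ is $0$ or $\pi$. The Hessian is $\sum\pm\xi_j^2/m_j$, with the minus sign where $k_j=\pi$. It is nonnegative, so at most one sign is negative. It is degenerate, so $\sum\pm m_j=0$. Hence exactly one angle is $\pi$, and the corresponding mass is the sum of the other two. For all other axes, that is for $l>r$, the minima are nondegenerate and thus finite in number.

Now let $m_3=m_1+m_2$ and $k_3=\pi-k_1-k_2$. Put $S_j=|\sin(k_j/2)|$. Then
$$\frac e2-\frac1{m_3}=\frac{S_1^2}{m_1}+\frac{S_2^2}{m_2}-\frac{\sin^2\frac{k_1+k_2}2}{m_3}
\ge\frac{(S_1+S_2)^2-\sin^2\frac{k_1+k_2}2}{m_3}\ge0.$$
The first inequality is strict unless $S_1/m_1=S_2/m_2$. The second is strict if $S_1S_2>0$. So $(0,0,\pi)$ is the only minimum. Write the deviations of the angles from it as $\mu_j\xi_j$, where $\sum\mu_j\xi_j=0$. Then
$$e-\frac2{m_3}=\sum_j\frac{1-\cos\mu_j\xi_j}{\mu_j}=\frac12\sum_j\mu_j\xi_j^2-\frac1{24}\sum_j\mu_j^3\xi_j^4+O(|\xi|^6).$$
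Since $\sum\mu_j=0$, the quadratic term equals $a_{\alpha\beta}(\xi_\alpha-\xi_\beta)^2$, and $\sum\mu_j^3=-3m_1m_2m_3$. The quartic term is therefore
$$\tfrac18m_1m_2m_3\,\xi_\alpha^4+O(|\xi_\alpha-\xi_\beta|\,|\xi|^3).$$
This proves \eqref{Eexp}. The diagonal coefficients of $Q_{\alpha\beta}$ are read off from \eqref{split}.

If $\bar c_\alpha^{\,l}$ were zero, \eqref{split} would give a circle of minima. Hence $p^0_\alpha$ determines $P^0$, and \eqref{Eaexp} follows by minimizing \eqref{Eexp} over $p_\beta$. Formula \eqref{cexp} is the Taylor expansion of \eqref{calpha}.
\end{proof}

\section{Threshold resonances of the pairs}

By \eqref{split}, the internal motion of the pair $\alpha$ is governed by the operator $\varepsilon_c-v_\alpha$ on $\ell^2(\Z^3)$, with $c=c_\alpha(p)$. Here $\varepsilon_c$ also denotes the operator with this symbol. Put
$$G_\alpha(c,\lambda)=v_\alpha^{1/2}(\varepsilon_c+\lambda)^{-1}v_\alpha^{1/2},\qquad\Lambda_\alpha(c,\lambda)=\|G_\alpha(c,\lambda)\|.$$
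The operator $G_\alpha$ is defined if $\lambda>0$, and also for $\lambda=0$ if all $c^l$ are positive. It is nonnegative, compact and norm continuous. It does not increase when $\lambda$ or any $c^l$ increases.

\begin{definition}
The pair $\alpha$ is \emph{resonant} at the minimum point $P^0$ if $\Lambda_\alpha(\bar c_\alpha,0)=1$.
\end{definition}

Every nonzero potential becomes resonant for exactly one value of its coupling constant. The Green function of $\varepsilon_{\bar c_\alpha}$ is strictly positive. By the Perron--Frobenius theorem, for a resonant pair $1$ is a simple eigenvalue of $G_\alpha(\bar c_\alpha,0)$, with a unit eigenvector $\psi_\alpha\ge0$. Thus
$$\varphi_\alpha=(\psi_\alpha,v_\alpha^{1/2})>0,$$
and we have a zero-energy resonance in the usual sense \cite{Sob,ALK}. For a resonant pair we set
\begin{equation}\label{sigmaB}
\sigma_\alpha=\frac1{4\pi}\prod_{l=1}^3\Bigl(\frac2{\bar c_\alpha^{\,l}}\Bigr)^{1/2},\qquad
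B_\alpha(\eta)=\frac{\mu_\alpha}{2\sigma_\alpha\varphi_\alpha^2}\sum_{l\le r}\Bigl|\frac{\partial\Lambda_\alpha}{\partial c^l}(\bar c_\alpha,0)\Bigr|\,\eta_l^2 .
\end{equation}
The derivatives exist and are nonzero by Lemma \ref{twobody} below.

For $z\le\Em$ let
$$\Delta_\alpha(p,z)=1-\Lambda_\alpha\bigl(c_\alpha(p),E_\alpha(p)-z\bigr).$$
The inequality $\Delta_\alpha(\cdot,\Em)\ge0$ says that a bound pair $\alpha$ and a free third particle never have total energy below $\Em$. We shall use the following nondegenerate form of it.

\begin{hypothesis}\label{hyp2}
There is $C$ such that $\Delta_\alpha(p,\Em)\ge C^{-1}(E_\alpha(p)-\Em)^{1/2}$ for all $\alpha$ and all $p\in\T^3$.
\end{hypothesis}

\section{The main results}

\begin{theorem}\label{general}
Let the masses and $K$ be arbitrary, and assume Hypothesis \ref{hyp2}. Then $\tau(K)=\Em(K)$, and the following limit exists and is finite:
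$$\cU=\lim_{s\to+0}s^{r/4}N(K,\tau(K)-s)\quad(r\ge1),\qquad
\cU=\lim_{s\to+0}\frac{N(K,\tau(K)-s)}{|\log s|}\quad(r=0).$$
If at each minimum point at most one pair is resonant, then $\cU=0$. If two pairs $\alpha,\beta$ are resonant at a minimum point $P^0$, then $\cU>0$; for $r=0$ we require in addition that $\cos(p_\gamma^0)^l\ne0$ for some $l$.
\end{theorem}

The next theorem shows that all three power laws occur. To state the coefficient for $r=3$, let the pairs $1$ and $2$ be resonant. Given a function $\rho(\eta)\ge0$ on $\R^3$, let $R(\eta)$ be the positive root of
\begin{equation}\label{twocentre}
\frac{e^{-\rho R}}R=\sqrt{(\rho+B_1(\eta))(\rho+B_2(\eta))},
\end{equation}
and put
$$\cV[\rho]=\frac{a_{12}^{3/2}}{6\pi^2}\int_{\R^3}R(\eta)^3\,d\eta.$$

\begin{theorem}\label{power}
Let $m_3=m_1+m_2$ and $r\in\{1,2,3\}$. Let $u_1,u_2$ be nonzero, nonnegative summable functions on $\Z^3$. Suppose that $K^1=\dots=K^r=\pi$ and that the other components of $K$ are sufficiently small. Put $v_3=0$ and $v_\alpha=g_\alpha(K)u_\alpha$ for $\alpha=1,2$, where $g_\alpha(K)$ is the coupling constant that makes the pair $\alpha$ resonant. Then Hypothesis \ref{hyp2} holds, and
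$$N(K,\tau(K)-s)\sim\cU s^{-r/4},\qquad s\to+0,\quad\cU>0.$$
For $K=\bpi$ we have $\cU=\cV[\sqrt{1+\Phi}\,]$.

If $m_1=m_2$ and $u_1=u_2$ is even, the same statements hold when the particles $1$ and $2$ are identical bosons.
\end{theorem}

\begin{theorem}\label{nearpi}
Fix masses and potentials as in Theorem \ref{power} for the quasi-momentum $\bpi$. Let $\omega\in\R^3$ be a unit vector and $K=\bpi+\kappa\omega$. For small $\kappa>0$ the number $N(K,\tau(K))$ is finite, and
$$\lim_{\kappa\to+0}\kappa\,N(K,\tau(K))=\cV[\rho_\omega]\in(0,\infty),$$
where $\rho_\omega(\eta)^2=\Phi(\eta)+\omega\cdot\eta-\min_{\xi\in\R^3}(\Phi(\xi)+\omega\cdot\xi)$.
\end{theorem}

\begin{theorem}\label{single}
Take masses and potentials as in Theorem \ref{power} for $K=\bpi$, and replace $v_2$ by $(1-\epsilon)v_2$, so that only the pair $1$ is resonant. For every sufficiently small $\epsilon>0$ there is $C$ such that, for small $s>0$,
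$$C^{-1}|\log s|\le N(\bpi,\tau(\bpi)-s)\le C|\log s|.$$
\end{theorem}

The last theorem does not use Hypothesis \ref{hyp2}.

\begin{theorem}\label{upper}
Let the masses and $K$ be arbitrary, and let the $v_\alpha$ have finite support. For $0<s<1/2$,
$$N(K,\tau(K)-s)\le C|\log s|^3\times
\begin{cases}
1,&\tau(K)<\Em,\\
|\log s|,&\tau(K)=\Em,\ r=0,\\
s^{-r/4},&\tau(K)=\Em,\ r\ge1.
\end{cases}$$
\end{theorem}

We do not claim that the factor $|\log s|^3$ is sharp.

\begin{remark}
The simplest example has $m_1=m_2=1$, $m_3=2$ and $K=\bpi$. Each light particle is attracted to the heavy one by an on-site potential of depth $1/(2w)$, where $w=(2\pi)^{-3}\int\varepsilon(q)^{-1}dq=0.5054\ldots$ is Watson's integral. Then
$$\cU=\frac1{48\pi^2}\int_{\R^3}R^3\,d\eta,\qquad\frac{e^{-\rho R}}R=\rho+\frac{\pi w}3|\eta|^2,\qquad\rho^2=1+\frac14\sum_l\eta_l^4.$$
The shift $p_j\mapsto p_j+\bpi$ turns $\varepsilon$ into $6-\varepsilon$. So the same law holds at $K=0$ for the repulsive potentials of the same strength, above the top of the essential spectrum.
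\end{remark}

\begin{remark}
The coefficient depends on the potentials. Let $r=3$ and let $v_1,v_2$ have cubic symmetry. The three numbers $\bar c^{\,l}_\alpha$ are equal, and $\Lambda_\alpha(\cdot,0)$ is homogeneous of degree $-1$. Hence the derivatives in \eqref{sigmaB} equal $-1/(3\bar c^{\,1}_\alpha)$, and $\cU$ is a strictly increasing function of $\varphi_1$ and $\varphi_2$. The Green function has its strict maximum $w/\bar c_\alpha^{\,1}$ at the origin. Therefore
$$1=(G_\alpha(\bar c_\alpha,0)\psi_\alpha,\psi_\alpha)\le\varphi_\alpha^2\,w/\bar c_\alpha^{\,1},$$
with equality only for an on-site potential.
\end{remark}

\begin{remark}
For $r=1,2$ the quasi-momentum can do the tuning. Let $m_1=m_2$ and let $u_1=u_2$ be even. The function $g_1(K)=g_2(K)$ is continuous. By Lemma \ref{twobody} it is not constant, since $\bar c^{\,3}_\alpha$ decreases when $K^3$ moves away from zero. Thus for a whole interval of coupling constants the law $s^{-r/4}$ holds at some $K$.
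\end{remark}

\section{Threshold behaviour of the two-particle operators}

\begin{lemma}\label{twobody}
Let $v_\alpha\ne0$ and omit the index $\alpha$. For $c\in(0,\infty)^3$ let $\psi(c)\ge0$ be the unit eigenvector of $G(c,0)$ for the simple eigenvalue $\Lambda(c,0)$. Then $G(c,0)$ and $\Lambda(c,0)$ are smooth in $c$, and $\partial\Lambda(c,0)/\partial c^l<0$. As $\lambda\to+0$, locally uniformly in $c$,
\begin{align}
G(c,\lambda)&=G(c,0)-\sigma(c)\sqrt\lambda\,(\cdot,v^{1/2})v^{1/2}+o(\sqrt\lambda),\label{Gexp}\\
\Lambda(c,\lambda)&=\Lambda(c,0)-\sigma(c)\sqrt\lambda\,(\psi(c),v^{1/2})^2+o(\sqrt\lambda),\label{Lexp}
\end{align}
where $\sigma(c)=(4\pi)^{-1}\prod_l(2/c^l)^{1/2}$.
\end{lemma}

\begin{proof}
The vector $f_q(x)=v(x)^{1/2}e^{ix\cdot q}$ depends continuously on $q$ in $\ell^2(\Z^3)$, and
$$G(c,\lambda)=\frac1{(2\pi)^3}\int_{\T^3}\frac{(\cdot,f_q)f_q}{\varepsilon_c(q)+\lambda}\,dq.$$
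Every derivative of $1/\varepsilon_c$ with respect to $c$ is $O(|q|^{-2})$, which is integrable. So $G(c,0)$ is smooth, and so is its simple eigenvalue. Moreover,
$$\frac{\partial\Lambda}{\partial c^l}(c,0)=-\frac1{(2\pi)^3}\int_{\T^3}\frac{1-\cos q^l}{\varepsilon_c(q)^2}\,|(\psi(c),f_q)|^2\,dq<0.$$
The substitution $q^l=(2\lambda/c^l)^{1/2}k^l$ shows that the measures
$$\frac{\sqrt\lambda\,dq}{(2\pi)^3\,\varepsilon_c(q)(\varepsilon_c(q)+\lambda)}$$
converge weakly to the mass $\sigma(c)$ at $q=0$, locally uniformly in $c$. This gives \eqref{Gexp}. First-order perturbation theory gives \eqref{Lexp}.
\end{proof}

Whenever $\Delta_\alpha(p,z)>0$ we put
$$W_\alpha(p,z)=\bigl(I-G_\alpha(c_\alpha(p),E_\alpha(p)-z)\bigr)^{-1},\qquad\|W_\alpha(p,z)\|=\Delta_\alpha(p,z)^{-1}.$$

\begin{lemma}\label{Wexp}
Assume Hypothesis \ref{hyp2}, and let $z=\Em-s$ with $s>0$ small.

\textup{(a)} For all $p$ we have $\Delta_\alpha(p,z)\ge C^{-1}(E_\alpha(p)-z)^{1/2}$.

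\textup{(b)} If the pair $\alpha$ is not resonant at $P^0$, then $W_\alpha(p,z)$ is uniformly bounded for $p$ near $p_\alpha^0$.

\textup{(c)} If the pair $\alpha$ is resonant at $P^0$, there is $b_\alpha\in\R^{3-r}$ such that the function
$$D_\alpha(\eta,\zeta,s)=\bigl(s+\Phi(\eta)+Q_\alpha(\zeta)\bigr)^{1/2}+B_\alpha(\eta)+b_\alpha\cdot\zeta$$
is comparable to $\sqrt s+|\eta|^2+|\zeta|$, and
$$\bigl(\sigma_\alpha D_\alpha(\eta,\zeta,s)\bigr)^{1/2}\,W_\alpha(p_\alpha,z)^{1/2}f_\alpha(P)\to\psi_\alpha\qquad\text{as }P\to P^0,\ s\to+0.$$
\end{lemma}

\begin{proof}
The hypothesis implies $\Lambda_\alpha(\bar c_\alpha,0)\le1$ at every minimum point. For a pair that is not resonant the inequality is strict, and (b) follows by continuity.

In (a) we may assume $v_\alpha\ne0$. Put $\lambda=E_\alpha(p)-\Em$, and let $\epsilon>0$ be small. If $\lambda<\epsilon s$, then $p$ is near some $p_\alpha^0$, and
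\begin{equation}\label{cbound}
|c_\alpha(p)-\bar c_\alpha|\le C(|\eta|^2+|\zeta|)\le C\sqrt\lambda
\end{equation}
by \eqref{Eaexp} and \eqref{cexp}. Then \eqref{Lexp} gives $\Delta_\alpha(p,z)\ge C^{-1}\sqrt s-C\sqrt{\epsilon s}$. This suffices once $\epsilon$ is fixed small enough. If $\lambda\ge\epsilon s$, we use $\Delta_\alpha(p,z)\ge\Delta_\alpha(p,\Em)$ and the hypothesis.

For a resonant pair, insert \eqref{Eaexp} and \eqref{cexp} in \eqref{Lexp}, together with the first-order expansion of $c_\alpha^l$ for $l>r$. The result is
$$\Delta_\alpha(p_\alpha,z)=\sigma_\alpha\varphi_\alpha^2D_\alpha(\eta,\zeta,s)+o\bigl(\sqrt s+|\eta|^2+|\zeta|\bigr),$$
where $b_\alpha\cdot\zeta$ collects the terms linear in $\zeta$. We have
$$D_\alpha(h\eta,h^2\zeta,h^4s)=h^2D_\alpha(\eta,\zeta,s).$$
Together with (a), this shows that $D_\alpha$ has the stated size everywhere. The rest of the spectrum of $G_\alpha$ stays away from $1$, so $\Delta_\alpha^{1/2}W_\alpha^{1/2}\to(\cdot,\psi_\alpha)\psi_\alpha$. Finally, $f_\alpha(P)\to v_\alpha^{1/2}$. This proves (c).
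\end{proof}

\begin{lemma}\label{verify}
In the setting of Theorem \ref{power} the minimum point of $E$ is unique, and Hypothesis \ref{hyp2} holds.
\end{lemma}

\begin{proof}
Let $K_0$ have its first $r$ components equal to $\pi$ and the others equal to $0$. For $l>r$ and $K^l=0$ the minimum along the $l$-th axis is unique and nondegenerate, and this persists for small $K^l$. So $P^0$ is unique and continuous in $K$. Since $\Delta_3=1$, we need only consider $\alpha=1,2$. For these pairs \eqref{calpha} shows that
\begin{equation}\label{cmin}
c_\alpha^l(p)\ge\bar c_\alpha^{\,l}\qquad\text{for all $p$ and all }l\le r.
\end{equation}
Also $p_\alpha^0=0$ at $K=K_0$. Put $\lambda=E_\alpha(p)-\Em$.

First let $(p,K)$ be near $(0,K_0)$. Lemma \ref{twobody} and \eqref{cmin} give
$$\Delta_\alpha(p,\Em)\ge C^{-1}\sqrt\lambda-C\sum_{l>r}|c_\alpha^l(p)-\bar c_\alpha^{\,l}|.$$
For $l>r$ we have $|p^l-(p_\alpha^0)^l|\le C\sqrt\lambda$, and $\partial c^l_\alpha/\partial p^l\to0$ as $(p,K)\to(0,K_0)$. Hence the required bound holds in a fixed neighbourhood of $(0,K_0)$.

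By continuity and compactness it remains to prove that $\Delta_\alpha(p,\Em)>0$ for $K=K_0$ and $p\neq0$. In this case $c^l_\alpha(p)\le\bar c^{\,l}_\alpha$ for $l>r$, and by \eqref{calpha} and Lemma \ref{band},
$$\lambda=\lambda'+\sum_{l>r}\bigl(\bar c_\alpha^{\,l}-c_\alpha^l(p)\bigr),\qquad\lambda'>0.$$
Let $c$ be obtained from $c_\alpha(p)$ by lowering its first $r$ components to $\bar c^{\,l}_\alpha$. This does not decrease $\Lambda_\alpha$. Now
$$\varepsilon_c(q)+\lambda=\lambda'+\sum_l\bar c^{\,l}_\alpha-\sum_lc^l\cos q^l.$$
The Neumann series in the last sum has nonnegative matrix elements, and they increase with the $c^l$. Hence the matrix of $G_\alpha(c,\lambda)$ is nonnegative and is dominated entrywise by that of $G_\alpha(\bar c_\alpha,\lambda')$. Therefore
$$\Lambda_\alpha(c_\alpha(p),\lambda)\le\Lambda_\alpha(\bar c_\alpha,\lambda')<1.\qedhere$$
\end{proof}

\section{The Birman--Schwinger principle and a Weyl law}

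Let $z<\Em$ and $R_0=(H_0-z)^{-1}$. By \eqref{split}, $J_\alpha R_0J_\alpha^*$ is multiplication by $G_\alpha(c_\alpha(p),E_\alpha(p)-z)$. Thus $\Delta_\alpha(\cdot,z)>0$ on $\T^3$ if and only if $z<\inf\sigma(H_0-V_\alpha)$. In that case the operator of multiplication by $W_\alpha(p,z)$ is
\begin{equation}\label{Wres}
W_\alpha=I+J_\alpha(H_0-V_\alpha-z)^{-1}J_\alpha^*.
\end{equation}
Suppose that this condition holds for all $\alpha$. Define the self-adjoint operator $T(z)$ on $L^2(\T^3;\ell^2(\Z^3))^3$ by
$$T_{\alpha\alpha}=0,\qquad T_{\alpha\beta}=W_\alpha^{1/2}J_\alpha R_0J_\beta^*W_\beta^{1/2}.$$
Let $P\in\F_K$ be the point with $p_\alpha=p$ and $p_\beta=p'$. The kernel of $T_{\alpha\beta}$ is the rank-one operator
\begin{equation}\label{kernel}
T_{\alpha\beta}(p,p')=\frac{\bigl(\,\cdot\,,W_\beta(p',z)^{1/2}f_\beta(P)\bigr)\,W_\alpha(p,z)^{1/2}f_\alpha(P)}{(2\pi)^3\,(E(P)-z)}.
\end{equation}
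In particular,
\begin{equation}\label{kbound}
\|T_{\alpha\beta}(p,p')\|_2^2\le\frac C{\Delta_\alpha(p,z)\,\Delta_\beta(p',z)\,(E(P)-z)^2}.
\end{equation}

The next lemma is standard \cite{Sob,ALK}.

\begin{lemma}\label{BS}
Let $z<\Em$ and $\Delta_\alpha(\cdot,z)>0$ for all $\alpha$. Then $z\le\tau(K)$ and $N(K,z)=n(1,T(z))<\infty$.
\end{lemma}

\begin{proof}
Let $J$ be the column with entries $J_1,J_2,J_3$, so that $H(K)-z=H_0-z-J^*J$. The negative spectral subspace of this operator has dimension
$$n(1,R_0^{1/2}J^*JR_0^{1/2})=n(1,JR_0J^*).$$
Multiplying $I-JR_0J^*$ on both sides by the invertible operator $\operatorname{diag}(W_\alpha^{1/2})$ gives $I-T(z)$. So this dimension is $n(1,T(z))$. It is finite by \eqref{kbound}.
\end{proof}

We also need a Weyl law of the Kac--Murdock--Szeg\H{o} type \cite{KMS}, for square integrable kernels with operator values. We include the proof.

\begin{lemma}\label{szego}
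Let $\mathfrak h$ be a separable Hilbert space. Let $A_h$, $h>0$, be self-adjoint Hilbert--Schmidt operators on $L^2(\R^d;\mathfrak h)$ with kernels $A_h(x,x')$. Suppose that
$$A_h(\eta/h,\ \eta/h+u)\to t(\eta,u),\qquad h\to0,$$
in the space $L^2(\R^{2d})$ of functions with Hilbert--Schmidt values. Then
$$\hat t(\eta,y)=\int e^{iy\cdot u}t(\eta,u)\,du$$
is self-adjoint almost everywhere. For $\vartheta>0$ the number
$$\cN(\vartheta)=(2\pi)^{-d}\iint n(\vartheta,\hat t(\eta,y))\,d\eta\,dy$$
is finite, and all limit points of $h^dn(\vartheta,A_h)$ lie between $\cN(\vartheta)$ and $\cN(\vartheta-0)$.
\end{lemma}

\begin{proof}
The substitutions $\eta\mapsto\eta-hu/2$ are unitary in $L^2(\R^{2d})$ and tend strongly to the identity. Hence $A_h(\eta/h-u/2,\eta/h+u/2)$ also tends to $t$. It follows that $t(\eta,u)^*=t(\eta,-u)$, so $\hat t$ is self-adjoint. By Plancherel's theorem, $\cN(\vartheta)\le\vartheta^{-2}\|t\|^2$.

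Let $S_h(t)$ be the operator with kernel $t(h(x+x')/2,\,x'-x)$. Then
$$h^d\|S_h(t)\|_2^2=\|t\|^2,\qquad h^d\|A_h-S_h(t)\|_2^2\to0.$$
Let $t_1$ have the same symmetry as $t$, and be continuous and compactly supported, with values in the operators on a fixed finite-dimensional subspace of $\mathfrak h$. The operators $S_h(t_1)$ are uniformly bounded by Schur's test. For $k\ge2$, with $u_k=-u_1-\dots-u_{k-1}$,
$$h^d\operatorname{Tr}S_h(t_1)^k\to\int\operatorname{tr}\prod_{j=1}^kt_1(\eta,u_j)\,du_1\cdots du_{k-1}\,d\eta
=(2\pi)^{-d}\iint\operatorname{tr}\hat t_1^{\,k}\,d\eta\,dy.$$
So all moments of the measures $h^d\sum_j\lambda_j^2\delta_{\lambda_j}$ converge, where $\lambda_j$ are the eigenvalues of $S_h(t_1)$. These measures have uniformly bounded supports, and hence they converge weakly. This proves the assertion for $S_h(t_1)$.

Now apply \eqref{weyl} both to the operators and to their symbols. For $0<3\epsilon<\vartheta$, the limit points of $h^dn(\vartheta,A_h)$ lie between $\cN(\vartheta+3\epsilon)$ and $\cN(\vartheta-3\epsilon)$, up to an error $2\epsilon^{-2}\|t-t_1\|^2$. Let $t_1\to t$, and then $\epsilon\to0$.
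\end{proof}

\section{Counting the eigenvalues of $H(K)$}

\begin{proof}[Proof of Theorem \ref{general}]
Let $z=\Em-s$. Lemmas \ref{Wexp}(a) and \ref{BS}, with \eqref{hvz}, give $\tau(K)=\Em$ and $N(K,z)=n(1,T(z))$.

\smallskip
\emph{Step 1: localization.} For every minimum point $P^0$ choose small neighbourhoods of the points $p_\alpha^0$. By Lemma \ref{band} they can be taken disjoint for different $P^0$. Keep the kernel \eqref{kernel} only where $p$ and $p'$ lie in neighbourhoods belonging to the same $P^0$.

On the discarded set $E-z\ge C^{-1}$, and $(E_\alpha-\Em)^{-1/2}$ is integrable by \eqref{Eaexp}. By \eqref{kbound}, the discarded operator has a Hilbert--Schmidt norm bounded uniformly in $s$. The part we keep is an orthogonal sum over the minimum points.

We shall apply Lemma \ref{szego} to each summand and show that its function $\cN$ is continuous. By \eqref{weyl}, the discarded operator then has no effect on the limit, and $\cU$ is the sum of the contributions of the minimum points. From now on $P^0$ is fixed, and all kernels are extended by zero.

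\smallskip
\emph{Step 2: the limit for $r\ge1$.} Put $h=s^{1/4}$. In the component $\alpha$ make the unitary change of variables
\begin{equation}\label{scale}
p=p_\alpha^0+h^2(\mu_\alpha x,\zeta),\qquad x\in\R^r,\quad\zeta\in\R^{3-r}.
\end{equation}
It multiplies the kernel \eqref{kernel} by $h^6(m_\alpha m_\beta)^{r/2}$. We regard the result as an operator $A_h$ on $L^2(\R^r;\mathfrak h)$, where $\mathfrak h=L^2(\R^{3-r};\ell^2(\Z^3))^3$. At $x=\eta/h$ and $x'=\eta/h+u$, the coordinates \eqref{coord} take the values $(h\eta,h^2\zeta)$ and $(h\eta+h^2u,h^2\zeta')$.

By \eqref{Eexp} and Lemma \ref{Wexp}(b),(c), the kernel converges pointwise. The limit is zero unless both pairs are resonant. In that case it is $(\cdot,\psi_\beta)\psi_\alpha$ times
\begin{equation}\label{limit}
t_{\alpha\beta}(\eta,u;\zeta,\zeta')=
\frac{(2\pi)^{-3}(m_\alpha m_\beta)^{r/2}\bigl(\sigma_\alpha\sigma_\beta\,\delta_\alpha(\eta,\zeta)\,\delta_\beta(\eta,\zeta')\bigr)^{-1/2}}
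{a_{\alpha\beta}|u|^2+Q_{\alpha\beta}(\zeta,\zeta')+\rho(\eta)^2},
\end{equation}
where $\rho=\sqrt{1+\Phi}$ and $\delta_\alpha(\eta,\zeta)=D_\alpha(\eta,\zeta,1)$.

Put $\Omega=1+|\eta|^2+|\zeta|$. By \eqref{kbound}, \eqref{Eexp} and Lemma \ref{Wexp}(a), the squared norm of the kernel is at most
$$\frac C{\Omega\,(1+|\zeta'|)\,(|u|+|\zeta'|+\Omega)^4}.$$
The integral of this function over $(u,\zeta')\in\R^3$ is $O(\Omega^{-2})$ for $r=3$, and $O(\Omega^{-3}\log2\Omega)$ for $r=1,2$. The set $\{(\eta,\zeta):\Omega\le L\}$ has measure $O(L^{3-r/2})$. So the majorant is integrable in all three cases.

By dominated convergence, Lemma \ref{szego} applies with $d=r$. Once $\cN$ is known to be continuous, the contribution of $P^0$ to $\cU$ is
\begin{equation}\label{U}
(2\pi)^{-r}\iint_{\R^{2r}}n(1,\hat t(\eta,y))\,d\eta\,dy.
\end{equation}

\smallskip
\emph{Step 3: the limit for $r=0$.} Put $h=2/|\log s|$ and $p=p_\alpha^0+e^{-x}\theta$, where $x>0$ and $\theta\in\mathbb S^2$. Write $\varrho=e^{-x}$ and $\varrho'=e^{-x'}$. The unitary change of variables multiplies the kernel by $(\varrho\varrho')^{3/2}$. At $x=\eta/h$ and $x'=x+u$ its norm is at most
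$$\frac{C\varrho\varrho'}{(\varrho+\varrho'+\sqrt s)^2}\le C\min\bigl(e^{-|u|},\,\varrho/\sqrt s\,\bigr)\le Ce^{-|u|/2}\min\bigl(1,e^{(1-\eta)/2}\bigr)$$
for $h\le1$. This is square integrable over $\eta>0$, $u\in\R$.

The pointwise limit is zero for $\eta>1$. For $0<\eta<1$ we have $\sqrt s/\varrho\to0$. The limit is again zero unless both pairs are resonant, and then it is $(\cdot,\psi_\beta)\psi_\alpha$ times
\begin{equation}\label{limit0}
t_{\alpha\beta}(u;\theta,\theta')=\frac{(2\pi)^{-3}e^{-u}}{\bigl(\sigma_\alpha\sigma_\beta\,\delta_\alpha(\theta)\,\delta_\beta(\theta')\bigr)^{1/2}Q_{\alpha\beta}(\theta,e^{-u}\theta')},
\end{equation}
where $\delta_\alpha(\theta)=Q_\alpha(\theta)^{1/2}+b_\alpha\cdot\theta>0$. So Lemma \ref{szego} applies with $d=1$. Given the continuity of $\cN$, the contribution of $P^0$ to $\cU$ is $(4\pi)^{-1}\int n(1,\hat t(y))\,dy$.

\smallskip
\emph{Step 4: continuity of $\cN$.} For $M>0$ and $r=1,2,3$ respectively,
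\begin{equation}\label{yukawa}
\int_{\R^r}\frac{e^{iY\cdot u}\,du}{|u|^2+M^2}=\frac{\pi e^{-M|Y|}}M,\qquad2\pi K_0(M|Y|),\qquad\frac{2\pi^2e^{-M|Y|}}{|Y|},
\end{equation}
where $K_0$ is the Macdonald function. In \eqref{limit} we have $M\ge C^{-1}(1+|\zeta|+|\zeta'|)$. Hence, for fixed $\eta$, the operator $\hat t(\eta,y)$ is an analytic Hilbert--Schmidt valued function of $|y|>0$, and it tends to zero as $|y|\to\infty$.

For $r=0$ the kernel \eqref{limit0} is $O(e^{-|u|})$. So $\hat t(y)$ is analytic in $y$, and it also tends to zero at infinity.

By the analytic Fredholm theorem, a given $\vartheta>0$ is an eigenvalue of $\hat t$ only on a null set. Thus $\cN$ is continuous, and the limit $\cU$ exists. If at most one pair is resonant at $P^0$, then $t=0$ and the contribution of $P^0$ vanishes.

\smallskip
\emph{Step 5: positivity.} Let $\alpha$ and $\beta$ be resonant. In these two components rescale the variables by
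$$\zeta_l\mapsto(2/\bar c_\beta^{\,l})^{1/2}\zeta_l,\qquad\zeta'_l\mapsto(2/\bar c_\alpha^{\,l})^{1/2}\zeta'_l.$$
For $r=0$ we do this before passing to polar coordinates, which does not affect Step 3. The form $Q_{\alpha\beta}$ becomes
$$Q(\zeta,\zeta')=|\zeta|^2+|\zeta'|^2+2\sum_{l>r}\nu_l\zeta_l\zeta_l',$$
where $|\nu_l|<1$ and $\nu_l$ is a positive multiple of $\cos(p_\gamma^0)^l$. Both $Q_\alpha$ and $Q_\beta$ become $\sum(1-\nu_l^2)\zeta_l^2$.

For $l\le r$ we have $\bar c_\alpha^{\,l}\bar c_\beta^{\,l}=m_\gamma^{-2}$. Using this and \eqref{sigmaB}, we find $\hat t_{\alpha\beta}=\delta_\alpha^{-1/2}\,k\,\delta_\beta^{-1/2}$, where
\begin{equation}\label{k}
k(\zeta,\zeta')=\frac1{2\pi^2}\int_{\R^r}\frac{e^{iY\cdot u}\,du}{|u|^2+Q(\zeta,\zeta')+\rho^2},\qquad Y=\frac y{\sqrt{a_{\alpha\beta}}},
\end{equation}
for $r\ge1$. For $r=0$,
$$k(\theta,\theta')=\frac1{2\pi^2}\int_\R\frac{e^{iyu}\,du}{2\cosh u+2\sum_l\nu_l\theta_l\theta'_l}.$$

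Let $\chi\ge0$ be even and bounded, with compact support. We test $\hat t$ on the vector whose components $\alpha$ and $\beta$ are $\delta_\alpha^{1/2}\chi\psi_\alpha$ and $\delta_\beta^{1/2}\chi\psi_\beta$. It has an eigenvalue above $1$ if
\begin{equation}\label{test}
\operatorname{Re}(k\chi,\chi)>\frac12\int(\delta_\alpha+\delta_\beta)\chi^2.
\end{equation}
The terms $b_\alpha\cdot\zeta$ and $b_\beta\cdot\zeta$ drop out because $\chi$ is even. The inequality \eqref{test} is stable under small changes of $(\eta,y)$. So it suffices to verify it at one point.

For $r=2,3$ the kernel \eqref{k} is positive and increases to $+\infty$ as $Y\to0$, by \eqref{yukawa}. Hence \eqref{test} holds for any $\chi\ne0$ and small $y\ne0$.

For $r=1$ take $\eta=y=0$, so that $k=(2\pi)^{-1}(1+Q)^{-1/2}$. Let $\chi=|\zeta|^{-1}$ on the annulus $1\le|\zeta|\le L$ in $\R^2$, and $\chi=0$ elsewhere. As $L\to\infty$, the right side of \eqref{test} is at most $2\pi L(1+o(1))$. We have $\int\chi\sim2\pi L$, and the mean of $Q$ with the weight $\chi(\zeta)\chi(\zeta')$ is asymptotic to $2L^2/3$. By Jensen's inequality the left side is at least $\sqrt{3/2}\cdot2\pi L(1+o(1))$. So \eqref{test} holds for large $L$.

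For $r=0$ take $y=0$ and $\chi=1$ on $\mathbb S^2$. By Jensen's inequality the left side is at least
$$\frac{(4\pi)^2}{2\pi^2}\int_\R\frac{du}{2\cosh u}=4\pi.$$
The right side is $\int(\sum_l(1-\nu_l^2)\theta_l^2)^{1/2}d\theta$. It is less than $4\pi$ if some $\nu_l\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
The asymptotics follows from Lemma \ref{verify} and Theorem \ref{general}. For $r=3$ there are no variables $\zeta$. By \eqref{yukawa} and \eqref{k}, $\hat t$ is the symmetric $2\times2$ matrix with zero diagonal and
\begin{equation}\label{symbol}
\hat t_{12}(\eta,y)=\frac{e^{-\rho|Y|}}{|Y|\sqrt{(\rho+B_1(\eta))(\rho+B_2(\eta))}},\qquad Y=\frac y{\sqrt{a_{12}}}.
\end{equation}
It has one eigenvalue above $1$ if $|Y|<R(\eta)$, and none otherwise. So \eqref{U} equals
$$(2\pi)^{-3}a_{12}^{3/2}\,\frac{4\pi}3\int R^3\,d\eta=\cV[\rho].$$

In the symmetric case let $S$ exchange the particles $1$ and $2$. We may take $J_2=J_1S$. On the range of $(I+S)/2$ the Hamiltonian is the compression of $H_0-2V_1$, and its Birman--Schwinger operator is $J_1R_0(I+S)J_1^*$. As in Lemma \ref{BS}, the number of bosonic eigenvalues below $z$ is $n(1,T_{12}(z))$.

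Steps 1, 2 and 4 apply to the self-adjoint operator $T_{12}$, with the limit $t_{12}$. The test vectors of Step 5 are symmetric, so the coefficient is positive. For $r=3$ the symbol \eqref{symbol} is positive, so the coefficient is again $\cV[\rho]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nearpi}]
The quantities $\bar c_\alpha$, $\sigma_\alpha$, $\varphi_\alpha$, $\psi_\alpha$ and $B_\alpha$ refer to the quasi-momentum $\bpi$. For $\alpha=1,2$, formula \eqref{calpha} gives
$$c_\alpha^l(p)-\bar c_\alpha^{\,l}\ge C^{-1}\bigl(1-\cos(p^l-\kappa\omega^l)\bigr).$$
By Lemma \ref{twobody}, for $\Em(K)-1\le z\le\Em(K)$ and uniformly in $\kappa$,
\begin{equation}\label{DK}
\Delta_\alpha(p,z)\ge C^{-1}\bigl(\varepsilon(p-\kappa\omega)+(E_\alpha(p)-z)^{1/2}\bigr).
\end{equation}
Hence $\tau(K)=\Em(K)$, by Lemma \ref{BS} and \eqref{hvz}.

Put $h=\kappa^{1/3}$, $p_1=m_1h\eta$ and $p_2=m_2(h\eta+h^2u)$. As a function of $(p_1,p_2)$, the kinetic energy differs from its value at $\kappa=0$ by
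$$\frac1{m_3}\sum_l\bigl[\cos(p_1^l+p_2^l-\kappa\omega^l)-\cos(p_1^l+p_2^l)\bigr].$$
This is $h^4(\omega\cdot\eta+o(1))$ locally uniformly in $(\eta,u)$. It is $O(h^4(1+|\eta|+|u|))$ everywhere. Combining it with \eqref{Eexp}, we see that the function $e_h=h^{-4}(E-\Em(K))$ satisfies
\begin{equation}\label{eh}
e_h\to a_{12}|u|^2+\rho_\omega(\eta)^2,\qquad e_h\ge C^{-1}(|u|^2+|\eta|^4)-C,
\end{equation}
and the convergence is locally uniform. Consequently
$$h^{-4}\bigl(E_\alpha(m_\alpha h\eta)-\Em(K)\bigr)\to\rho_\omega(\eta)^2.$$
By \eqref{cexp} and \eqref{Lexp},
$$h^{-2}\Delta_\alpha(m_\alpha h\eta,\tau(K))\to\sigma_\alpha\varphi_\alpha^2\bigl(\rho_\omega(\eta)+B_\alpha(\eta)\bigr),$$
also locally uniformly. The limit is positive everywhere, since $\rho_\omega(0)>0$. Together with \eqref{DK}, this shows that the left side is at least $C^{-1}(1+|\eta|^2)$ for small $h$.

Thus \eqref{kernel} makes sense at $z=\tau(K)$. After the scaling \eqref{scale} it converges almost everywhere to the kernel \eqref{limit}, with $\rho=\rho_\omega$ and $\delta_\alpha=\rho_\omega+B_\alpha$. The squared norm of its $(1,2)$ entry is at most $C(1+|\eta|^2)^{-1}e_h^{-2}$. By \eqref{eh}, this has an integrable majorant outside a fixed ball.

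Inside the ball we claim that
\begin{equation}\label{sublevel}
\operatorname{meas}\{(\eta,u):e_h<\epsilon\}\le C\epsilon^{9/4},\qquad0<\epsilon<1.
\end{equation}
For fixed $\eta$, the corresponding $u$ form a set of measure $O(\epsilon^{3/2})$, by \eqref{split}. Next, $E_1(p)-\Em(K)$ is a sum of three nonnegative functions of one variable each. By \eqref{Eaexp} and continuity in $K$, their fourth derivatives are bounded below by a positive constant near $0$. The elementary sublevel bound for such a function confines each $\eta_l$ to a set of measure $O(\epsilon^{1/4})$. This proves \eqref{sublevel}.

Since $9/4>2$, the functions $e_h^{-2}$ are uniformly integrable on the ball. Hence the kernels converge in $L^2$, and Lemma \ref{szego} applies to $T(\tau(K))$ with $d=3$. The symbol is \eqref{symbol} with $\rho=\rho_\omega$. So $\cN$ is continuous and $\cN(1)=\cV[\rho_\omega]\in(0,\infty)$.

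For fixed small $\kappa$, dominated convergence gives $\|T(z)-T(\tau(K))\|_2\to0$ as $z\uparrow\tau(K)$. By Lemma \ref{BS}, for every $\vartheta\in(0,1)$,
$$n(1,T(\tau(K)))\le N(K,\tau(K))\le n(\vartheta,T(\tau(K)))<\infty.$$
Multiply by $h^3=\kappa$, let $\kappa\to0$, and then let $\vartheta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Hypothesis \ref{hyp2} remains true when $v_2$ is reduced, so $\tau(\bpi)=\Em$. For $z=\Em-s$ we have
$$\Delta_1(p,z)\ge C^{-1}(|p|^2+\sqrt s),\qquad\Delta_2\ge\epsilon,\qquad E-z\ge C^{-1}\Bigl|\frac{p_1}{m_1}-\frac{p_2}{m_2}\Bigr|^2.$$
In $\R^3$ the convolution of $|p|^{-2}$ with itself is a multiple of $|p|^{-1}$. We use this twice, first to bound the kernel of $T_{12}T_{12}^*$ and then to integrate over $p'$:
\begin{align*}
N(\bpi,z)\le\|T_{12}T_{12}^*\|_2^2
&\le\frac C{\epsilon^2}\iint_{(\T^3)^2}\frac{dp\,dp'}{(|p|^2+\sqrt s)\,|p-p'|^2\,|p'|^2}\\
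&\le\frac C{\epsilon^2}\int_{\T^3}\frac{dp}{(|p|^2+\sqrt s)\,|p|}\le\frac{C}{\epsilon^2}|\log s|.
\end{align*}

For the lower bound we construct a subspace on which $\mathcal A=I-JR_0J^*$ is negative. Let $L\ge4$ and $\varrho_j=L^{-j}$, and consider the indices $j$ with $s^{1/4}\le\varrho_j\le\sqrt\epsilon$. Let $\chi_{\alpha j}$ be the $L^2$-normalized indicator function of the shell $\varrho_j\le|p|/m_\alpha\le2\varrho_j$. Using the vectors $\psi_1,\psi_2$ of the resonant potentials, put
$$F_j=\bigl(\varrho_j^{-1}\chi_{1j}\psi_1,\ \epsilon^{-1/2}\chi_{2j}\psi_2,\ 0\bigr).$$

The constants below do not depend on $L$ or on small $\epsilon$. On the $j$-th shell, \eqref{Gexp} and \eqref{cbound} give
$$1-(G_1\psi_1,\psi_1)\le C\varrho_j^2,\qquad1-(G_2\psi_2,\psi_2)\le C\epsilon.$$
There we also have $E-z\le C\varrho_j^2$, and $(f_\alpha(P),\psi_\alpha)$ is close to $\varphi_\alpha>0$. The integral of $\chi_{\alpha j}$ is of order $\varrho_j^{3/2}$. Therefore
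$$(\mathcal AF_j,F_j)\le C-C^{-1}\epsilon^{-1/2}\le-1$$
if $\epsilon$ is small.

For $i<j$ only the off-diagonal entries of $\mathcal A$ contribute to $(\mathcal AF_i,F_j)$, and $E-z\ge C^{-1}\varrho_i^2$ on the relevant set. So
$$|(\mathcal AF_i,F_j)|\le C\epsilon^{-1/2}\varrho_j^{-1}(\varrho_i\varrho_j)^{3/2}\varrho_i^{-2}=C\epsilon^{-1/2}L^{-(j-i)/2}.$$
For large $L=L(\epsilon)$ the matrix $(\mathcal AF_i,F_j)$ is negative definite. Its size is $|\log s|/(4\log L)+O(1)$. By the proof of Lemma \ref{BS}, this is a lower bound for $N(\bpi,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $z=\tau(K)-s$. By \eqref{hvz} and \eqref{Wres}, Lemma \ref{BS} applies and $\|W_\alpha\|\le C/s$.

The potentials have finite support. So $J_\alpha R_0J_\beta^*$ is a finite matrix of integral operators on $L^2(\T^3)$. Up to a constant, and to unimodular factors depending on $p$ alone or on $p'$ alone, each of them has the kernel $(E(p,p')-z)^{-1}$, where $p=p_\alpha$ and $p'=p_\beta$. We approximate this kernel by one of finite rank.

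The smooth nonnegative function $E-z$ satisfies $|\nabla E|\le C(E-z)^{1/2}$. Hence
$$\ell(p)=(E_\alpha(p)-z)^{1/2}=\min_{p'}(E(p,p')-z)^{1/2}$$
is Lipschitz, uniformly in $s$. Moreover, there is $\epsilon>0$, independent of $s$, such that for complex $\xi$ with $|\xi|\le\epsilon\ell(p)$ and all real $p'$,
$$|E(p+\xi,p')-E(p,p')|\le C|\xi|(E(p,p')-z)^{1/2}+C|\xi|^2\le\tfrac12(E(p,p')-z).$$
In this complex ball the kernel is analytic in its first variable and is bounded by $2/s$.

Take $\epsilon$ small. Partition $\T^3$ into the maximal dyadic cubes whose diameter does not exceed the value of $\epsilon\ell$ at their centre. On each cube $\ell$ is comparable to the diameter. So there are at most $C\int\ell^{-3}dp$ cubes.

On each cube replace the kernel by its Taylor polynomial of degree $k$ in $p$ about the centre. The error is at most $C2^{-k}/s$, uniformly in $p,p'$. The new kernel has rank at most $(k+1)^3$ times the number of cubes.

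In this way we obtain an operator $T'$ with $\|T(z)-T'\|\le C2^{-k}s^{-2}$. This is less than $1$ for some $k\le C|\log s|$. Therefore
$$N(K,z)\le\operatorname{rank}T'\le C|\log s|^3\sum_\alpha\int_{\T^3}\frac{dp}{(E_\alpha(p)-z)^{3/2}}.$$
If $\tau(K)<\Em$, the integrals are bounded. Otherwise, by \eqref{Eaexp}, they are at most
$$C\int_{|\eta|,|\zeta|\le1}\frac{d\eta\,d\zeta}{(\sqrt s+|\eta|^2+|\zeta|)^3}.$$
This is $O(|\log s|)$ for $r=0$, and $O(s^{-r/4})$ for $r\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL} S.~Albeverio, G.~F.~Dell'Antonio, S.~N.~Lakaev, \emph{Asymptotics for the number of eigenvalues of three-particle Schr\"odinger operators on lattices}, arXiv:math/0703191.

\bibitem{ALM} S.~Albeverio, S.~N.~Lakaev, Z.~I.~Muminov, \emph{Schr\"odinger operators on lattices. The Efimov effect and discrete spectrum asymptotics}, Ann. Henri Poincar\'e \textbf{5} (2004), 743--772.

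\bibitem{ALK} S.~Albeverio, S.~N.~Lakaev, A.~M.~Xalxo'jaev, \emph{Discrete spectrum asymptotics for the three-particle Hamiltonians on lattices}, arXiv:math/0703301.

\bibitem{Efi} V.~Efimov, \emph{Energy levels arising from resonant two-body forces in a three-body system}, Phys. Lett. B \textbf{33} (1970), 563--564.

\bibitem{FRS} A.~C.~Fonseca, E.~F.~Redish, P.~E.~Shanley, \emph{Efimov effect in an analytically solvable model}, Nucl. Phys. A \textbf{320} (1979), 273--288.

\bibitem{Gri} D.~K.~Gridnev, \emph{Three resonating fermions in flatland: proof of the super Efimov effect and the exact discrete spectrum asymptotics}, J. Phys. A \textbf{47} (2014), 505204.

\bibitem{KMS} M.~Kac, W.~L.~Murdock, G.~Szeg\H{o}, \emph{On the eigen-values of certain Hermitian forms}, J. Rational Mech. Anal. \textbf{2} (1953), 767--800.

\bibitem{KS} M.~Klaus, B.~Simon, \emph{Binding of Schr\"odinger particles through conspiracy of potential wells}, Ann. Inst. H. Poincar\'e A \textbf{30} (1979), 83--87.

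\bibitem{Lak93} S.~N.~Lakaev, \emph{The Efimov effect in a system of three identical quantum particles}, Funct. Anal. Appl. \textbf{27} (1993), 166--175.

\bibitem{Lak26} S.~N.~Lakaev, \emph{Efimov effect in an internal spectral gap of a three-particle lattice Hamiltonian}, arXiv:2610.26284.

\bibitem{LM} S.~N.~Lakaev, M.~I.~Muminov, \emph{Essential and discrete spectra of the three-particle Schr\"odinger operator on a lattice}, Teoret. Mat. Fiz. \textbf{135} (2003), 478--503.

\bibitem{Mat} D.~C.~Mattis, \emph{The few-body problem on a lattice}, Rev. Mod. Phys. \textbf{58} (1986), 361--379.

\bibitem{NMS} Y.~Nishida, S.~Moroz, D.~T.~Son, \emph{Super Efimov effect of resonantly interacting fermions in two dimensions}, Phys. Rev. Lett. \textbf{110} (2013), 235301.

\bibitem{Sob} A.~V.~Sobolev, \emph{The Efimov effect. Discrete spectrum asymptotics}, Commun. Math. Phys. \textbf{156} (1993), 101--126.

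\bibitem{Tam} H.~Tamura, \emph{The Efimov effect of three-body Schr\"odinger operators: asymptotics for the number of negative eigenvalues}, Nagoya Math. J. \textbf{130} (1993), 55--83.

\bibitem{Yaf74} D.~R.~Yafaev, \emph{On the theory of the discrete spectrum of the three-particle Schr\"odinger operator}, Math. USSR-Sb. \textbf{23} (1974), 535--559.

\bibitem{Yaf75} D.~R.~Yafaev, \emph{On the finiteness of the discrete spectrum of the three-particle Schr\"odinger operator}, Theor. Math. Phys. \textbf{25} (1975), 1065--1072.

\bibitem{Heavy} \emph{Discrete spectrum, eigenvalue asymptotics and thresholds of a three-particle Schr\"odinger operator with two infinitely heavy particles on $\Z^d$}, preprint, arXiv:2612.07504.

\end{thebibliography}

\end{document}
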